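\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\g}{{\bf g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\E}{{\cal E}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PB}{{\rm PB}}
\newcommand{\mYB}{{\rm mYB}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\quad\rule{3mm}{3mm}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}{\LARGE The converse of the monodromy theorem\\[2mm]
for nonlocal quadratic Poisson algebras}\end{center}
\begin{center}
Claude\\
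Autonomous unpublished manuscript
\end{center}

\vspace{8mm}
\noindent{\small {\bf Abstract.} Suris constructed a family of nonlocal
$r$--matrix brackets on $n$--tuples of matrices for which all cyclic products
are Poisson maps. We prove that for $n\ge 3$ there are no others: every
homogeneous quadratic Poisson bracket with this property belongs to his family,
up to terms along rescalings of the matrices. The $r$--matrix form and the
modified Yang--Baxter equation are conclusions of the theorem. For $n=2$ an
additional bracket appears. We also show that nonlocal terms take values in the
symmetry algebras of the operators entering the Lax equations, and we list all
brackets whose Lax equations are of block Toda type.}

\section{Introduction}

Let $u_1,\ldots,u_n$ be $N\times N$ matrices whose entries have quadratic
Poisson brackets. The Hamiltonian treatment of a lattice system with the Lax
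matrices $u_j$ relies on the brackets of each monodromy matrix
\begin{equation}\label{T}
T_j=u_j\cdots u_1\,u_n\cdots u_{j+1}
\end{equation}
being expressible through $T_j$ alone. The problem of this paper is to find all
quadratic brackets with this property.

The most general sufficient conditions known to us are those of Suris
\cite[Theorem 1]{S}; see also \cite{S2}. They involve three hypotheses. The
bracket is assumed to have the four--operator $r$--matrix form which goes back
to \cite{LP,OR,FM}. The operators are assumed to satisfy certain linear
relations. Finally, they are assumed to satisfy equations of the Yang--Baxter
type, which Semenov-Tian-Shansky \cite{STS} had recognized as one modified
Yang--Baxter equation on the square of the algebra. Related constructions
start from $r$--matrices as well: the brackets of Fock and Rosly \cite{FR,M},
the mixed products of Lu and Mouquin \cite{LM}, and the recent brackets on
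powers of a group in \cite{BGL}.

The first hypothesis is a strong one. For fixed $n$, a quadratic bracket has of
order $N^8$ coefficients, while an $r$--matrix bracket has of order $N^4$. The
closest result we know which assumes no $r$--matrix is due to Balinsky and
Burman \cite{BB}. They characterize, as derivations, the quadratic brackets
compatible with the multiplication of an associative algebra. In their setting
all factors carry the same bracket and different factors are in involution, so
that nonlocal terms are excluded.

We show that all three hypotheses of \cite{S} are necessary, up to terms along
the rescalings $u_j\mapsto c_ju_j$. Theorem 1 derives the $r$--matrix form and
the linear relations for an arbitrary quadratic bracket, without using the
Jacobi identity. It holds for $n\ge3$ and all $N\ge2$. For $n=2$, $N\ge3$
there is exactly one more bracket to be added. Theorem 2 derives the modified
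Yang--Baxter equation from the Jacobi identity. Together they give the main
result, Theorem 3.

We then study which nonlocal terms can occur. The Lax equations are governed by
operators $R_j$, one for each site, and Theorem 4 says that a site can be
coupled to other sites only through the symmetries of its $R_j$. Theorem 5 lists
all brackets for which the $R_j$ come from block Gauss decompositions. In
particular, the nonlocal terms found in \cite{S} for the Bogoyavlensky lattice
had to be diagonal.

\section{Quadratic brackets on direct sums}

Let $g$ be the algebra of complex $N\times N$ matrices, $N\ge2$, with
$\la X,Y\ra=\tr XY$. Put $\s=sl(N)$ and $\g=g^n$. Subscripts are taken modulo
$n$, and $n\ge2$ unless stated otherwise.

A {\it quadratic bracket} is a bivector field $\pi$ on $\g$ whose coefficients
are homogeneous quadratic polynomials in the entries of all the $u_j$. It is
called Poisson if it satisfies the Jacobi identity. The block $\pi_{ij}$ gives
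the brackets between entries of $u_i$ and of $u_j$; it is allowed to depend on
all the matrices. We say that $\pi$ has the {\it monodromy property} if for
every $k$ there is a bivector field $\Pi_k$ on $g$ such that
\[
\{\varphi\circ T_k,\psi\circ T_k\}_\pi=\{\varphi,\psi\}_{\Pi_k}\circ T_k
\qquad\mbox{for all }\varphi,\psi .
\]
This is a linear condition on $\pi$.

We write the brackets of \cite{S} in terms of one operator, as in \cite{STS}.
An element $x=(x_j^+,x_j^-)_{j=1}^n$ of $g^{2n}$ defines the vector field
\[
\hat x:\qquad \dot u_j=u_jx_{j-1}^+-x_j^-u_j ,
\]
and $x\mapsto\hat x$ is a Lie algebra homomorphism. The two summands $(j,+)$ and
$(j,-)$ form the {\it site} $j$, which lies between the factors $u_{j+1}$ and
$u_j$. For a function $\Phi$ on $\g$ set
\[
d_j\Phi=u_j\nabla_j\Phi,\qquad d'_j\Phi=\nabla_j\Phi\,u_j,\qquad
\partial\Phi=(d'_{j+1}\Phi,\,-d_j\Phi)_{j=1}^n ,
\]
so that $\hat x\Phi=\la x,\partial\Phi\ra$. A skew--symmetric operator $r$ on
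$g^{2n}$ defines the bracket
\[
\PB(r):\qquad \{\Phi,\Psi\}=\la r\,\partial\Phi,\partial\Psi\ra .
\]
We identify skew--symmetric operators with bivectors by the rule
$(x\wedge y)z=\la x,z\ra y-\la y,z\ra x$. The bracket
PB$({\bf A},{\bf B},{\bf C},{\bf D})$ of \cite{S} is $\PB(r)$, where the block
of $r$ acting from the site $j$ to the site $i$ is
\[
r_{ij}=\begin{pmatrix}A_{i+1,j+1}&-B_{i+1,j}\\ C_{i,j+1}&-D_{ij}\end{pmatrix}.
\]

Let $\Delta_jX=(X,X)$ and $\iota_jX=(X,-X)$, both placed at the site $j$. By the
skew--symmetry of $r$, the linear relations of \cite[Theorem 1]{S} amount to
\begin{equation}\label{S}
r\,\iota_jX=\Delta_jR_jX\qquad(1\le j\le n)
\end{equation}
for some operators $R_j$. They imply the monodromy property. Indeed, for
$\Phi=\varphi(T_k)$ we have
\begin{equation}\label{dPhi}
\partial\Phi=(d'\varphi,-d\varphi)_k+\sum_{j\ne k}\iota_j(d_j\Phi),
\end{equation}
and by (\ref{S}) only the first term contributes to the bracket of two such
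functions. If $\varphi$ is conjugation invariant, $\Phi$ generates the Lax
equations \cite{S}
\[
\dot u_j=u_j\,R_{j-1}(d\varphi(T_{j-1}))-R_j(d\varphi(T_j))\,u_j .
\]

The modified Yang--Baxter equation $\mYB(\alpha)$ for an operator $r$ is
\[
[rx,ry]-r\big([rx,y]+[x,ry]\big)=-\alpha[x,y].
\]
For any operator $r$ introduce the alternating forms
\[
\chi(x,y,z)=\la[x,y],z\ra,\qquad
\Y_r(x,y,z)=\la[rx,ry],z\ra+{\rm cycl.}
\]
If $r$ is skew--symmetric, $\mYB(\alpha)$ reads $\Y_r=-\alpha\chi$, and $\Y_r$
is the Schouten square of $r$ up to a fixed nonzero factor. The Jacobiator of
$\PB(r)$ is therefore a nonzero multiple of
$\Y_r(\partial\Phi_1,\partial\Phi_2,\partial\Phi_3)$.

Let $\E_j$ be the vector field $\dot u_j=u_j$, the other matrices being fixed. A
{\it scaling term} is a sum of bivectors $(\E_i-\E_j)\wedge X$ with arbitrary
linear vector fields $X$ on $\g$. Every $T_k$ maps a scaling term to zero, so
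the monodromy property cannot restrict these terms.

Write $h\cdot Y=hYh^{-1}$. We use three standard facts about this action. There
are no nonzero invariants in $\s$ or in $\Lambda^2\s$. Every equivariant map
$\Lambda^2\s\to\s$ is a multiple of the commutator. The operators
$Y\mapsto h\cdot Y$ span $\End\s$. The last fact allows one to replace $h$ and
$h'$ by arbitrary endomorphisms in the following identity for a bilinear form
$\omega$ on $\s$, whence
\begin{equation}\label{burn}
\omega(h\cdot Y,h'\cdot Y')\equiv\omega(h\cdot Y',h'\cdot Y)
\quad\Longrightarrow\quad\omega=0 .
\end{equation}
Averages are taken over $SU(N)$.

\section{Brackets with the monodromy property}

Let $P=\sum E_{pq}\otimes E_{qp}$. For $n=2$ define the quadratic bracket
\[
\Omega:\qquad \{u_1\stackrel{\otimes}{,}u_2\}=\tr(u_1u_2)\,P,\qquad
\{u_1\stackrel{\otimes}{,}u_1\}=\{u_2\stackrel{\otimes}{,}u_2\}=0 .
\]
It has the monodromy property, since for $T=T_1$ or $T_2$ it gives
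$\{T\stackrel{\otimes}{,}T\}=\pm\tr(T)\,(T\otimes I-I\otimes T)P$.

\begin{theorem}
Let $n\ge3$. A quadratic bracket has the monodromy property if and only if it is
the sum of a scaling term and a bracket $\PB(r)$ with $r$ satisfying
{\rm(\ref{S})}. For $n=2$ and $N\ge3$ the same holds with an additional summand
$\kappa\Omega$, $\kappa\in\CC$.
\end{theorem}
{\bf Proof.} Sufficiency has been shown. Let $\pi$ have the monodromy property.

\smallskip
{\it Step 1: components of nonzero weight.} Setting all factors but one equal to
$I$ shows that $\Pi_k$ is polynomial. Rescaling all factors together shows that
it is homogeneous quadratic. Decompose $\pi$ into components of weights
$w=(w_1,\ldots,w_n)$, $\sum w_j=0$, under independent rescalings of the $u_j$.
Such a component contributes to $\{T_k\stackrel{\otimes}{,}T_k\}$ a term of
degree $2+w_j$ in $u_j$, whereas $\Pi_k(T_k)$ has degree $2$ in each $u_j$.
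Hence the components with $w\ne0$ are mapped to zero by every $T_k$.

Let $\pi'$ be one of them, and choose $i$ with $w_i<0$. Then $\pi'_{jl}=0$ for
$j,l\ne i$. For $j\ne i$ we have $\pi'_{ij}=\sum_\nu b_\nu\wedge Y_\nu$, where
the $b_\nu$ form a basis of constant fields on the $i$th factor, and the fields
$Y_\nu$ along the $j$th factor do not depend on $u_i$. Fix invertible values of
all matrices except $u_i$, and put $T=T_{j-1}$. For a tangent vector
$v=(v_1,\ldots,v_n)$, the identity $T_j=u_jTu_j^{-1}$ gives
\begin{equation}\label{conj}
u_j^{-1}\,(T_{j*}v)\,u_j=T_*v+[u_j^{-1}v_j,T].
\end{equation}
Comparing the images of $\pi'$ under $T_j$ and $T$, we find
\[
\sum_\nu b'_\nu\wedge[p_\nu,T]=0,\qquad b'_\nu=T_*b_\nu,\quad
p_\nu=u_j^{-1}Y_\nu .
\]
The $b'_\nu$ form a basis of $g$. As $u_i$ varies, $T$ runs through $g$, while
$b'_\nu$ and $p_\nu$ stay fixed. So the operator
$pX=\sum\la b'_\nu,X\ra p_\nu$ satisfies $[pX,Y]=[pY,X]$. The form
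$\la[pX,Y],Z\ra$ is symmetric in $X,Y$ and skew--symmetric in $Y,Z$, and
therefore vanishes. Thus all $p_\nu$ are scalar, that is,
$\pi'_{ij}=X_j\wedge\E_j$ with a field $X_j$ along the $i$th factor. This field
is linear, because its product with each entry of $u_j$ is a quadratic
polynomial.

Subtract $\sum_{j\ne i}X_j\wedge(\E_j-\E_i)$ from $\pi'$. Only the block $ii$
remains, and it is mapped to zero by $T$. It vanishes, since $u_i\mapsto T$ is
invertible. So $\pi'$ is a scaling term.

From now on $\pi$ has weight zero. Then $\pi_{ii}$ depends only on $u_i$, and
$\pi_{ij}\in\End g\otimes\End g$ for $i\neq j$, endomorphisms being read as
linear vector fields on the $i$th and $j$th factors. Write $\End g=F\oplus Q$,
where $F$ consists of the maps $u\mapsto au+ub$, and $Q$ is spanned by the maps
$u\mapsto aub$ with $a,b\in\s$. In Steps 2 and 3 we prove that
\begin{equation}\label{off}
\pi_{ij}\in F\otimes F+Q\otimes{\rm id}+{\rm id}\otimes Q\qquad(i\ne j),
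\end{equation}
up to a multiple of $\Omega$ if $n=2$. In these steps $\xi,\eta,y,w$ denote rows
and $\zeta,x,z$ denote columns.

\smallskip
{\it Step 2: off--diagonal blocks, $n\ge3$.} If $\xi T=0$ and $T\zeta=0$, then
$\Pi_k(T)$ annihilates the covector $X\mapsto\xi X\zeta$. To see this for
$\zeta\ne0$, choose $\eta$ with $\eta\zeta=1$ and factorize
$T=T\cdot I\cdots I\cdot(I-\zeta\eta)$. At the corresponding point of $\g$ the
first factor is killed by $\xi$ and the last one kills $\zeta$. So the function
$\xi T_k\zeta$ has zero differential there.

Now let $u_i=xy\ne0$ with $\xi x=0$, $y\zeta=0$, and let the other matrices be
invertible. Let $v$ be the Hamiltonian vector of the linear function
$\xi u_i\zeta$ at this point. Write $T_k=W'u_iW$, and fix $\xi'=\xi W'^{-1}$ and
$\zeta'=W^{-1}\zeta$. At our point the functions $\xi'T_k\zeta'$ and
$\xi u_i\zeta$ have the same differential, and $\xi'T_k=0$, $T_k\zeta'=0$. Hence
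$T_{k*}v=0$ for all $k$.

By (\ref{conj}), for $j\ne i$ the matrix $u_j^{-1}v_j$ commutes with the rank
one matrix $T_{j-1}$, which has the form $V'xyVu_j$. The matrix $u_j^{-1}v_j$
does not depend on the $n-2$ factors making up $V'$ and $V$. Since $n\ge3$, at
least one of $V',V$ is an arbitrary invertible matrix. So $u_j^{-1}v_j$
preserves every line of columns or every line of rows, and is scalar. The linear
map $u_j\mapsto v_j$ is therefore a multiple of the identity.

This map is the contraction of $\pi_{ij}$ with the functional
$X\mapsto\xi X(xy)\zeta$ on $\End g$. On the map $u\mapsto aub$ the functional
equals $\tr(a\,x\xi)\tr(b\,\zeta y)$. Nilpotent matrices of rank one span $\s$,
so these functionals span the annihilator of $F$. We conclude that
$\pi_{ij}\in F\otimes\End g+Q\otimes{\rm id}$. The same statement with $i$ and
$j$ interchanged then gives (\ref{off}).

\smallskip
{\it Step 3: the off--diagonal block, $n=2$, $N\ge3$.} Write
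$\{u_1\stackrel{\otimes}{,}u_2\}=\sum au_1b\otimes cu_2d$, and encode $\pi_{12}$
by the tensor $\Theta=\sum(a\otimes d)\otimes(b\otimes c)$. Let $T=u_2u_1$. At
points with $u_1\zeta=0$ and $\xi'u_2=0$ we have
\begin{equation}\label{n2}
\{\xi T\zeta,\,\xi'T\zeta'\}=\sum(\xi u_2au_1b\zeta)(\xi'cu_2du_1\zeta').
\end{equation}
Since $N\ge3$, we can take independent $x,x'$ killed by $\xi'$ and independent
$w,w'$ killing $\zeta$. Here $x'$ and $w$ are arbitrary nonzero vectors with
these properties. Put $u_2=xy+x'y'$ and $u_1=zw+z'w'$, and choose $\xi,\zeta'$
with $\xi x=w'\zeta'=1$, $\xi x'=w\zeta'=0$. The part of (\ref{n2}) which is
linear in each of $y,y',z,z'$ is
\[
\sum(yaz)(y'dz')\,(wb\zeta)(\xi'cx').
\]
The substitution $u_1\mapsto hu_1$, $u_2\mapsto u_2h^{-1}$ preserves $T$, and
hence this expression. So $\sum(wb\zeta)(\xi'cx')\,a\otimes d$ commutes with all
$h\otimes h$, and is a linear combination of $I\otimes I$ and $P$.

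Let ${\cal A}=\s\otimes I+I\otimes\s$ and $P'=P-\frac1N I\otimes I$, and choose
a complement ${\cal U}$ to $\CC P'$ in $\s\otimes\s$. We have shown that
$\Theta$ has no component in $({\cal A}+{\cal U})\otimes(\s\otimes\s)$. The
product $u_1u_2$ shows in the same way that it has none in
$(\s\otimes\s)\otimes({\cal A}+{\cal U})$. What remains is a multiple of
$P\otimes P$ plus terms in which at most two of $a,b,c,d$ are nonscalar. The
tensor $P\otimes P$ encodes $\Omega$, and the other terms lie in (\ref{off}).

\smallskip
{\it Step 4: diagonal blocks.} Subtract $\kappa\Omega$ if $n=2$, and subtract
scaling terms $X\wedge(\E_j-\E_i)$ with $X\in Q$ acting on the $i$th factor.
We may then assume that $\pi_{ij}\in F\otimes F$ for all $i\ne j$.

Let ${\cal V}={\rm Hom}(S^2g,\Lambda^2g)$ be the space of quadratic bivectors on
$g$, and let ${\cal V}_0$ be the image of $\Lambda^2F$ in it. The group
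$GL(N)\times GL(N)$ acts on both by left and right multiplications. Write
$T=T_{i-1}=Wu_i$, and fix invertible values of all matrices except $u_i$. A
tangent vector to the fixed factors is mapped to a field
$T\mapsto\dot WW^{-1}T$, which belongs to $F$. Fields from $F$ on the $i$th
factor are mapped into $F$ as well. Therefore $\Pi_{i-1}$ is congruent modulo
${\cal V}_0$ to the left translate of $\pi_{ii}$ by $W$.

Since $W$ is arbitrary, the class of $\pi_{ii}$ in ${\cal V}/{\cal V}_0$ is left
invariant. The product $T_i=u_iW$ shows that it is right invariant. But for
$U=\CC^N$ the modules
\begin{align*}
S^2g&=(S^2U\otimes S^2U^*)\oplus(\Lambda^2U\otimes\Lambda^2U^*),\\
\Lambda^2g&=(S^2U\otimes\Lambda^2U^*)\oplus(\Lambda^2U\otimes S^2U^*)
\end{align*}
have no common irreducible constituent. So ${\cal V}$ has no nonzero invariants,
and by complete reducibility neither has ${\cal V}/{\cal V}_0$. Thus
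$\pi_{ii}\in{\cal V}_0$, and $\pi=\PB(r)$ for some $r$.

\smallskip
{\it Step 5: the linear relations.} Let $r^0$ be the component of $r$ in
$\Lambda^2(\s^{2n})$. Put $u_j=h_jh_{j-1}^{-1}$ with $n+1$ independent
invertible matrices $h_0,\ldots,h_n$. For $\Phi=\varphi(T_n)$, formula
(\ref{dPhi}) becomes
\[
\partial\Phi=(h_0\cdot Y,\,-h_n\cdot Y)_n+\sum_{j=1}^{n-1}\iota_j(h_j\cdot Y),
\]
where $Y$ can be any matrix. Let $Y'$ correspond to $\Psi=\psi(T_n)$. Then
\begin{equation}\label{omega}
\{\Phi,\Psi\}=\sum_{j,l=0}^n\omega_{jl}(h_j\cdot Y,h_l\cdot Y'),\qquad
\omega_{lj}(Y',Y)=-\omega_{jl}(Y,Y'),
\end{equation}
with constant bilinear forms $\omega_{jl}$ read off from $r$. A change of $h_j$
with $0<j<n$ affects neither $T_n$ nor the gradients of $\varphi,\psi$ at $T_n$.
So (\ref{omega}) is independent of such an $h_j$.

Let $Y,Y'\in\s$ and $0<j<n$. Averaging over all variables except $h_j$ shows
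that $\omega_{jj}$ is invariant on $\s$. Being skew--symmetric, it vanishes
there. Next average over all variables except $h_j$ and $h_l$, $l\ne j$. The sum
of the terms $jl$ and $lj$ is then independent of $h_j$ and has zero mean in
$h_j$, so it is zero. By (\ref{burn}), $\omega_{jl}=0$ on $\s$. Hence
$r^0\iota_j\s$ is orthogonal to $\iota_j\s$ and to the whole site $n$. The same
argument applies to each $T_k$, $k\ne j$. Therefore $r^0$ satisfies (\ref{S}).

Central elements of $g^{2n}$ act by the fields $\E_j$. So, modulo scaling terms,
$\pi-\PB(r^0)$ equals $\E_n\wedge\hat x$ with $x\in\s^{2n}$, and this bivector
has the monodromy property. Take $Y\in\s$ and $Y'=I$. We find that
$\la x,\partial\Phi\ra$ is independent of $h_j$, so that $x\perp\iota_j\s$ for
$j\ne n$. Using another $T_k$ gives this for $j=n$. Thus $x=\sum\Delta_ja_j$.
Modulo scaling terms, $\E_n\wedge\hat x$ is the bracket defined by
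$\sum_j(0,-I)_j\wedge\Delta_ja_j$, and this operator satisfies (\ref{S}).\qed

\section{The Jacobi identity}

Call a locally defined function on $\g$ {\it projective} if it is invariant
under the rescaling of each $u_j$. Call two brackets {\it equivalent} if they
agree on projective functions. Scaling terms are equivalent to zero, and
$\PB(r)$ is equivalent to $\PB(r^0)$. From now on $r$ is a skew--symmetric
operator on $\s^{2n}$, extended by zero to the centre of $g^{2n}$.

The summands $(j-1,+)$ and $(j,-)$ act on the factor $u_j$. Let $\chi_j$ be the
form $\chi$ of this pair of summands, so that $\chi=\sum\chi_j$. At a point with
invertible $u_j$, the elements $\partial\Phi$ with projective $\Phi$ fill the
direct sum of the subspaces
\[
\Gamma_{u_j}=\{(Y,-u_j\cdot Y):Y\in\s\}\subset\s\oplus\s .
\]
Note that $\chi_j$ vanishes on $\Gamma_{u_j}$.

\begin{proposition}
Let $w$ be an alternating $k$--form on $\s\oplus\s$, $1\le k\le3$, vanishing on
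every $\Gamma_u$. Let $w_p$ be its component with $p$ arguments in the first
summand. If $k\le2$, then $w=0$. If $k=3$, then $w_3+w_0$ is a multiple of
$\chi$, and for $N\ge3$ also $w_1=w_2=0$.
\end{proposition}
{\bf Proof.} Evaluate $w$ on the vectors $(h\cdot Y_a,-h'\cdot Y_a)$. The
components with $0<p<k$ have zero mean in $h$ and in $h'$. Averaging over one of
these variables shows that $w_k$ and $w_0$ are invariant. So they vanish for
$k\le2$. For $k=3$ each is a multiple of the form $\chi$ of its summand, and
averaging over both variables shows that the two coefficients agree. Hence the
sum of the remaining components vanishes on every $\Gamma_u$. For $k=2$ it is
zero by (\ref{burn}).

For $k=3$ we get, with maps $\beta,\gamma:\Lambda^2\s\to\s$ representing
$-w_2$ and $w_1$,
\[
\la\beta(h\cdot Y_1,h\cdot Y_2),h'\cdot Y_3\ra+
\la\gamma(h'\cdot Y_1,h'\cdot Y_2),h\cdot Y_3\ra+{\rm cycl.}=0 .
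\]
Set $h=I$, and project this function of $h'$ onto the matrix coefficients of the
adjoint representation. That representation occurs once in $\Lambda^2\s$, so the
projection replaces $\gamma(X,Y)$ by $c[X,Y]$ with some $c\in\End\s$. The
identity is now linear in the operator $Y\mapsto h'\cdot Y$, and yields
\[
\beta(Y_1,Y_2)\otimes Y_3+c^*Y_3\otimes[Y_1,Y_2]+{\rm cycl.}=0 .
\]
For $N\ge3$ a generic triple $Y_a$ and its three commutators are linearly
independent, as the triple $E_{12},E_{23},E_{31}$ shows. So $\beta=0$, and by
symmetry $\gamma=0$.\qed

\begin{theorem}
Consider the Jacobi identity for $\PB(r)$, either on all functions or on
projective functions only.

1) Let $N\ge3$, $n\ge1$. It holds if and only if $\Y_r=-\sum_j\alpha_j\chi_j$
with constants $\alpha_j$.

2) Let $N\ge2$, $n\ge2$, and let $r$ satisfy {\rm(\ref{S})}. It holds if and
only if $r$ satisfies $\mYB(\alpha)$ for some $\alpha$.
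\end{theorem}
{\bf Proof.} The conditions are sufficient on all functions, because $\chi_j$
vanishes on $\Gamma_{u_j}$ and both $\Y_r$ and $\chi_j$ ignore central
components. Assume the Jacobi identity on projective functions. Then $\Y_r$
vanishes on $\bigoplus\Gamma_{u_j}$ for all invertible $u_j$. The $u_j$ are
independent, so the restriction of forms to this family of subspaces is the
tensor product of $n$ maps of the kind considered in Proposition 1. These maps
are injective in degrees at most $2$. Hence $\Y_r=\sum w^{(j)}$, where $w^{(j)}$
is a $3$--form on the summands $(j-1,+)$, $(j,-)$ which vanishes on every
$\Gamma_u$. Proposition 1 now gives the first statement.

For the second one, let $x=\iota_jX$, $y=\iota_jY$, and let $z$ lie at a site
other than $j$. By (\ref{S}),
\[
\Y_r(x,y,z)=\big\la\Delta_j[R_jX,R_jY]
-r\,\iota_j\big([R_jX,Y]+[X,R_jY]\big),\,z\big\ra=0 .
\]
Taking $z$ in the summand $(j-1,+)$ gives $w^{(j)}_1=0$. Taking $z$ in
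$(j+1,-)$ gives $w^{(j+1)}_2=0$. So $\Y_r=-\sum\alpha_j\chi_j$ for every
$N\ge2$. Finally, $\Y_r$ vanishes on $\iota_j\s$, since $\Delta_j\s$ is a
subalgebra orthogonal to $\iota_j\s$. This gives $\alpha_{j+1}=\alpha_j$.\qed

\begin{theorem}
Let $n\ge3$, $N\ge2$. Every quadratic Poisson bracket on $\g$ with the monodromy
property is equivalent to $\PB(r)$ for a unique skew--symmetric operator $r$ on
$\s^{2n}$. This operator satisfies {\rm(\ref{S})} and $\mYB(\alpha)$ for some
$\alpha$. Conversely, each such $r$ defines a quadratic Poisson bracket with the
monodromy property.
\end{theorem}
{\bf Proof.} Theorem 1 provides $r$ satisfying (\ref{S}). Projective functions
are closed under $\PB(r)$, and on them it coincides with the given Poisson
bracket. So Theorem 2 applies, and it also gives the converse. Uniqueness is the
injectivity in degree $2$ noted in its proof.\qed

\medskip
{\bf Remark 1.} Within the class of \cite{S}, the terms ignored by the
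equivalence are easily restored. A bracket of that class has the form
\[
\PB(r)+\sum_i\E_i\wedge\hat x_i+\sum_{i<j}c_{ij}\,\E_i\wedge\E_j,
\qquad x_i\in\s^{2n}.
\]
Sort its Schouten square by the number of fields $\E_i$ and use Proposition 1.
The bracket is Poisson if and only if $\PB(r)$ is Poisson, $[\ad x_i,r]=0$, and
$[x_i,x_j]=0$ for all $i,j$.

\medskip
{\bf Remark 2.} The bracket $\Omega$ is the canonical constant bracket
multiplied by $\tr(u_1u_2)$. The canonical Hamiltonian field of this function is
$\pm(\E_1-\E_2)$. So the Schouten square of $\Omega$ is a multiple of
$(\E_1-\E_2)\wedge\Omega$, and $\Omega$ satisfies the Jacobi identity on
projective functions. It is equivalent to no $\PB(r)$, since its component in
$Q\otimes Q$ is nonzero.

\section{Structure of the nonlocal terms}

For $X\in\s^n$ put $\Delta X=\sum\Delta_jX_j$ and $\iota X=\sum\iota_jX_j$, and
let $R=R_1\oplus\ldots\oplus R_n$. The skew--symmetric solutions of (\ref{S})
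are the operators
\begin{equation}\label{Rt}
r\,\iota X=\Delta RX,\qquad r\,\Delta X=-\iota R^*X+2\Delta\,tX,
\end{equation}
where $t=(t_{ij})$ is any skew--symmetric operator on $\s^n$. The Lax equations
depend only on $R$. The nonlocal terms are the $t_{ij}$ with $i\ne j$; in the
notation of \cite{S} they equal $A_{i+1,j+1}$. Define the symmetry algebras
\[
\cc_j=\{c\in\s:[\ad c,R_j]=0\},\qquad \z_j=\{c\in\cc_j:[\ad c,t_{jj}]=0\}.
\]

\begin{theorem}
The operator {\rm(\ref{Rt})} satisfies $\mYB(\alpha)$ if and only if

1) each one--site block $r_{jj}$ satisfies $\mYB(\alpha)$;

2) $t_{ij}$ takes values in $\cc_i$ for all $i\ne j$;

3) $\Y_t(X,Y,Z)=0$ whenever $X,Y,Z$ lie at sites which are not all equal.

\noindent If all $\cc_j$ are commutative, then 2) and 3) say exactly that
$t_{ij}\in\z_i\otimes\z_j$ for $i\ne j$.
\end{theorem}
{\bf Proof.} We have $[\Delta X,\Delta Y]=[\iota X,\iota Y]=\Delta[X,Y]$ and
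$[\Delta X,\iota Y]=\iota[X,Y]$. The form $\Y_r+\alpha\chi$ vanishes identically
on triples of the type $\iota\iota\iota$. Its vanishing on the types
$\iota\iota\Delta$, $\iota\Delta\Delta$, $\Delta\Delta\Delta$ means,
respectively,
\begin{gather}
[RX,RY]-R\big([RX,Y]+[X,RY]\big)=-\alpha[X,Y],\label{e1}\\
[R^*,\ad tY]\,Z=[R^*,\ad tZ]\,Y,\label{e2}\\
4\Y_t+\Y_{R^*}+\alpha\chi=0.\label{e3}
\end{gather}
(The consequence (\ref{e1}) is in \cite{STS}.) With all arguments at one site,
these equations are condition 1). For other arguments (\ref{e1}) is trivial and
(\ref{e3}) is condition 3). In (\ref{e2}), let $Y$ lie at the site $j$ and $Z$
at the site $i\ne j$. The two sides then lie at different sites, so both vanish.
This is condition 2).

Let 2) hold with commutative $\cc_j$. Then 3) is automatic for three different
sites. For $X,Y$ at the site $j$ and $Z$ at the site $i\neq j$ we get
$\Y_t(X,Y,Z)=\la[\ad t_{ji}Z,\,t_{jj}]X,Y\ra$. This proves the last
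statement.\qed

\medskip
For example, let $R_j$ be the difference of the projections onto $so(N)$ and onto
the lower triangular matrices, as for the symmetric Toda flows. Both subalgebras
are their own normalizers in $\s$, so $\cc_j=0$. Such a site admits no nonlocal
terms.

For $\alpha\ne0$ we rescale the bracket so that $\alpha=1$, and use the theorem
of Belavin and Drinfeld \cite{BD}. Let $\mathfrak a$ be a direct sum of block
diagonal subalgebras of $\s$, with the trace form. The skew--symmetric solutions
$\rho$ of $\mYB(1)$ on $\mathfrak a$ are exactly the following. Choose a
triangular decomposition $\mathfrak a_-\oplus\h\oplus\mathfrak a_+$ and simple
root vectors $e_\beta,f_\beta$ with $\la e_\beta,f_\beta\ra=1$. Put
$H_\beta=[e_\beta,f_\beta]$. Choose an isometry $\tau$ without cycles between
two sets of simple roots. Extend it to a Lie algebra endomorphism of
$\mathfrak a_+$ by $e_\beta\mapsto e_{\tau\beta}$, the image being zero where
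$\tau$ is undefined. Then $\rho$ is a skew--symmetric operator which preserves
$\mathfrak a_\pm$ and $\h$ and satisfies
\begin{equation}\label{BD}
\rho|_{\mathfrak a_+}=\frac{1+\tau}{1-\tau},\qquad
\rho(H_\beta-H_{\tau\beta})=H_\beta+H_{\tau\beta},
\end{equation}
the latter for all $\beta$ in the domain of $\tau$.

If $\ad c$ commutes with such a $\rho$, then $c\in\h$. Indeed, $c$ commutes with
$\sum[\rho x_\nu,x^\nu]$, the sum being over dual bases. Since $\tau$ preserves
heights, this element is twice the sum of the positive coroots, which is
regular.

The theorem is proved in \cite{BD} for simple algebras; for reductive ones see
also \cite{D}. Our case reduces to the simple one as follows. Embed
$\mathfrak a$ isometrically in a block diagonal subalgebra
$\mathfrak m\subset sl(M)$ with the same derived algebra. Extend $\rho$ by zero
to the rest of $\mathfrak m$, and by $\pm1$ to the two block nilradicals. This
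gives a solution on $sl(M)$ which commutes with the centre of $\mathfrak m$. Its
Cartan subalgebra therefore contains this centre, and so lies in $\mathfrak m$.
Comparison of eigenvalues shows that the block nilradicals consist of positive
and of negative root spaces, respectively. So the normal form restricts to
$\mathfrak a$.

Apply this to $\mathfrak a=\s^{2n}$. Every simple root belongs to one site. The
simple roots fall into maximal strings $\beta,\tau\beta,\tau^2\beta,\ldots$ Cut
each string into {\it runs}, the maximal segments lying at a single site.

\begin{proposition}
A solution $r$ of $\mYB(1)$ in the form {\rm(\ref{BD})} satisfies {\rm(\ref{S})}
if and only if

1) $r_{jj}\,\iota_j\s\subset\Delta_j\s$ for all $j$;

2) for $i\ne j$, $r_{ij}$ maps the part of $\h$ at the site $j$ into
$\Delta_i\s$;

3) for each run, lying at a site $i$, the sum of its $e_\beta$ belongs to
$\Delta_i\s$ unless the run is first in its string, and the sum of its $f_\beta$
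belongs to $\Delta_i\s$ unless it is last.
\end{proposition}
{\bf Proof.} By skew--symmetry, (\ref{S}) is equivalent to 1) together with
${\rm Im}\,r_{ij}\subset\Delta_i\s$ for $i\ne j$. On $\h$ this inclusion is 2).
We have
\[
re_\beta=e_\beta+2\sum_{k\ge1}e_{\tau^k\beta},\qquad
rf_\beta=-f_\beta-2\sum_{k\ge1}f_{\tau^{-k}\beta}.
\]
So $r_{ij}e_\beta$ is twice the sum over all later runs at the site $i$, and
$r_{ij}f_\beta$ is similarly given by the earlier runs. Taking differences of
these sums, we see that on simple root vectors the inclusion is equivalent to
3).

It remains to pass to the other root vectors. On the site $j$ put
$[x,y]_j=[r_{jj}x,y]+[x,r_{jj}y]$. By $\mYB(1)$, the maps $r_{ij}$ and
$r_{jj}\pm1$ carry this operation into the commutator. On the part of
$\mathfrak a_\pm$ at the site $j$, the map $r_{jj}\pm1$ is invertible and
preserves heights. So this part is generated under $[\,,\,]_j$ by simple root
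vectors. As $\Delta_i\s$ is a subalgebra, the inclusion follows.\qed

\medskip
{\bf Remark 3.} Let all $R_j$ be skew--symmetric solutions of $\mYB(1)$, as for
Sklyanin brackets. By (\ref{e2}), the form $\la[R,\ad tY]Z,X\ra$ is symmetric in
$Y,Z$. It is also skew--symmetric in $Z,X$, so it vanishes. Thus (\ref{e2})
means $t\in\Lambda^2(\bigoplus\cc_j)$. The $\cc_j$ lie in Cartan subalgebras, so
every such $t$ satisfies (\ref{e3}). The brackets of this type are therefore
exactly the ultralocal ones with an arbitrary twist by the commutative algebra
$\bigoplus\cc_j$.

This argument also applies for $n=1$. It shows that the three equations
$\mYB(\alpha)$ for $A$, $D$ and $R=A+B=C+D$, proposed as an alternative
criterion in \cite[Proposition 1]{S}, do not suffice. Let $R$ be the solution
(\ref{BD}) on $\s$ with $\tau=0$, let $t=H_\beta\wedge e_\beta$, and put
$A=R+t$, $D=R-t$, $C=-B=t$. Then $[\ad e_\beta,R]=t$ and $[\ad e_\beta,t]=0$, so
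$A$ and $D$ are conjugate to $R$. But $t\notin\Lambda^2\h$, and by Theorem 2 the
bracket is not Poisson for $N\ge3$. The monodromy theorem of \cite{S} does not
depend on that criterion.

\section{Lax equations of Toda and Bogoyavlensky type}

A decomposition $N=N_1+\ldots+N_q$ defines $\s=\n_-\oplus\lv\oplus\n_+$, where
$\lv$ is block diagonal, $\n_+$ is strictly block lower triangular and $\n_-$ is
strictly block upper triangular. Let $P_-,P_0,P_+$ be the projections. We call
$\pm(P_++P_0-P_-)$ {\it Gauss operators}. They satisfy $\mYB(1)$. When all
blocks have size one, this is, up to the factor $1/2$, the operator used in
\cite{S} for the open--end Toda and Bogoyavlensky lattices.

Let each $R_j$ be a Gauss operator. The signs and the block decompositions may
depend on $j$. Put $\mathfrak L=\bigoplus\lv_j\subset\s^n$. Call a pair
$a=(j,k)$ {\it isolated} if at the site $j$ each of the indices $k$ and $k+1$
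forms a block of size one. For such a pair put, at the site $j$,
\[
e_a=E_{k+1,k},\qquad H_a=E_{k+1,k+1}-E_{kk}.
\]
The pairs $(j,k)$ and $(j,k+1)$ are called {\it neighbours}.

\begin{theorem}
For Gauss operators $R_j$, the bracket defined by {\rm(\ref{Rt})} is Poisson if
and only if
\[
t=t_0+\sum_{a\in J}c_a\,H_a\wedge e_a,\qquad c_a\ne0,
\]
where $t_0\in\Lambda^2\mathfrak L$ is one of the solutions {\rm(\ref{BD})} of
$\mYB(1)$ on $\mathfrak L$, and $J$ is a possibly empty set of isolated pairs,
no two of them neighbours, with $t_0H_a=0$ for all $a\in J$.
\end{theorem}
For $n\ge3$ this is, by Theorem 3, the list of all quadratic Poisson brackets
with the monodromy property and these $R_j$, up to equivalence.

\medskip\noindent
{\bf Proof.} By Theorem 2 we must solve (\ref{e2}) and (\ref{e3}), with
$\alpha=1$ because of (\ref{e1}). Fix a site and omit its subscript. Put
$\p_\pm=\lv+\n_\pm$. Since $R^*=\pm(1-2P_+)$, the algebra $\cc$ is the
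intersection of the normalizers of $\n_+$ and $\p_-$, which is $\lv$. So the
nonlocal part of (\ref{e2}) says $t_{ij}\in\lv_i\otimes\lv_j$. The local part,
for $t=t_{jj}$, is
\begin{equation}\label{loc}
P_+\big([tY,Z]+[Y,tZ]\big)=[tY,P_+Z]+[P_+Y,tZ].
\end{equation}
Grade $\s$ by the block diagonals, with $\n_+$ in positive degrees, and let
$H\in\lv$ be the grading element.

For $Y\in\p_-$ and $Z\in\n_+$, equation (\ref{loc}) reads
$P_+[Y,tZ]=(1-P_+)[tY,Z]$. Both sides must vanish. So $tY$ normalizes $\n_+$,
which gives $t\p_-\subset\p_+$ and $\la t\n_+,\p_-\ra=0$. For $Y,Z\in\n_+$ of
degrees $k,l$, equation (\ref{loc}) says $[tY,Z]+[Y,tZ]\in\n_+$. Pairing with
$H$ gives $(k+l)\la tY,Z\ra=0$. Hence $t\n_+=0$. Conversely, $t\n_+=0$ implies
${\rm Im}\,t\subset\p_+$, and then (\ref{loc}) holds in these two cases.

For $Y,Z\in\p_-$, put $\theta=P_+t$. The equation becomes
\begin{equation}\label{coc}
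P_+[Y,\theta Z]=P_+[Z,\theta Y].
\end{equation}
Taking $Z=H$ gives $[H,\theta Y]=P_+[Y,v]$ with $v=\theta H$. So $v$ determines
$\theta$, and $v=0$ exactly when $t\in\Lambda^2\lv$. The linear space of
solutions is stable under diagonal conjugations. Therefore the space of possible
$v$ is spanned by matrix units.

Let $v=E_{xz}$ have degree $d$. Suppose that $d\ge2$. Choose an index $y$ in an
intermediate block, and let $d'>0$ be the degree of $E_{xy}$. For $Z=E_{zy}$ and
diagonal $Y$, equation (\ref{coc}) gives
\[
(Y_{xx}-Y_{yy})/d'=(Y_{xx}-Y_{zz})/d,
\]
which fails for general $Y$. So $d=1$. Then $\theta Y=[Y,v]$ on $\lv$, and
(\ref{coc}) gives $[[\lv,\lv],v]=0$. Hence both blocks involved have size one,
and $v=e_a$ for an isolated $a$. This value is attained by $t=H_a\wedge e_a$,
for which both sides of (\ref{coc}) equal $\la H_a,Y\ra\la H_a,Z\ra e_a$.

Thus the general solution of (\ref{e2}) on $\s^n$ is
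$t=t_0+\sum c_aH_a\wedge e_a$, with $t_0\in\Lambda^2\mathfrak L$ and the sum
over isolated pairs.

We turn to (\ref{e3}). On homogeneous elements at one site with
$R^*$--eigenvalues $\epsilon_1,\epsilon_2,\epsilon_3$, the form $\Y_{R^*}+\chi$
equals
$(1+\epsilon_1\epsilon_2+\epsilon_2\epsilon_3+\epsilon_3\epsilon_1)\chi$. This
is $4\chi$ if all three elements lie in $\p_-$ or all lie in $\n_+$, and zero
otherwise. Since $\chi$ vanishes unless the degrees add up to zero, (\ref{e3})
becomes $\Y_t=-\chi_{\mathfrak L}$. Here $\chi_{\mathfrak L}$ is $\chi$ composed
with the projection onto $\mathfrak L$.

Sort the Schouten square of $t$ by degree. In degree $0$ we get $\mYB(1)$ for
$t_0$ on $\mathfrak L$. In degree $1$, note that $H_a$ is central in
$\mathfrak L$ and that $[Y,e_a]=\la H_a,Y\ra e_a$ for $Y\in\mathfrak L$. So the
Schouten bracket of $t_0$ with $H_a\wedge e_a$ is
$\pm\,t_0H_a\wedge H_a\wedge e_a$. For $c_a\ne0$ this forces $t_0H_a\in\CC H_a$,
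which by skew--symmetry means $t_0H_a=0$. In degree $2$, the bracket of
$H_a\wedge e_a$ with $H_b\wedge e_b$ vanishes unless $a,b$ are neighbours. For
neighbours it contains the nonzero term $\pm H_a\wedge H_b\wedge[e_a,e_b]$,
which no other pair can cancel.\qed

\medskip
If all blocks have size one, $\mathfrak L$ is commutative, and for empty $J$
every $t_0\in\Lambda^2\mathfrak L$ is allowed. So the Lax equations of the
Bogoyavlensky type admit arbitrary diagonal nonlocal terms, and no other
nonlocal terms.

Larger blocks allow noncommutative couplings of unbounded range. Take the same
$\lv$ at every site. Let $\rho$ be the operator on $\lv$ equal to $1$, $0$, $-1$
on its strictly lower, diagonal and strictly upper parts. Put, on $\lv$,
\[
(t_0)_{ij}=\rho+{\rm sgn}(i-j)\,{\rm id}.
\]
This is the solution (\ref{BD}) in which $\tau$ moves each simple root from the
site $j<n$ to the site $j+1$. It is an $r$--matrix on $\lv^n$ of the kind used
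in \cite{FR,LM,M}. It couples every two sites through the whole derived algebra
of $\lv$.

\section{Concluding remarks}

For three or more matrices, the family introduced in \cite{S} contains, up to
equivalence, every quadratic Poisson bracket with the monodromy property.
Several questions are left open. Theorem 1 does not cover $n=N=2$, and for $n=2$
we have not determined all combinations involving $\Omega$ which satisfy the
Jacobi identity. Theorem 4 and Proposition 2 describe the nonlocal terms for
general $R_j$, but we have listed the one--site solutions only for Gauss
operators and for skew--symmetric operators with $\alpha\ne0$. Finally, Theorems
1 and 2 use the finite dimension of $g$. Their analogues for loop algebras,
which periodic lattices require, would need further arguments.

\end{document}
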